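# The Local Algebras of Linearized Gravity on Einstein Spacetimes: Hodge Decomposition, Type and Haag Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the local von Neumann algebras of linearized gravity in any quasifree Hadamard representation on any globally hyperbolic Einstein spacetime. We prove Haag duality and give exact criteria for local quasi-equivalence and for the split property. The algebra of a causal diamond is the tensor product of the hyperfinite III₁ factor with an abelian algebra generated by finitely many boundary charges. These charges come from the deformations of the edge of the diamond that preserve its Bartnik data. The main tool is a Hodge decomposition for the linearized constraints in half-integer Sobolev spaces on bounded domains.

**Keywords:** linearized gravity, Hadamard states, Hodge decomposition, local quasi-equivalence, Haag duality, type III₁ factors.

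**MSC 2020:** Primary: 81T20, 81T05, 46L60; Secondary: 58J10, 83C05.

## 1 Introduction

In algebraic quantum field theory, a state turns the abstract algebra of observables into a net of von Neumann algebras. For the Klein–Gordon field on a globally hyperbolic spacetime, Verch [V94, V97] proved that the nets of quasifree Hadamard states have four properties:

- (i) locally, they do not depend on the state;
- (ii) the algebra of a causal diamond is the hyperfinite III₁ factor $R_\infty$;
- (iii) in a pure state, its commutant is the algebra of the causal complement (*Haag duality*);
- (iv) a type I factor lies between the algebras of two strictly nested diamonds (*split property*).

Whether linearized gravity on a curved background has these properties has remained open. The question is relevant to current work on gravitational entropy [CLPW, JSS]. In [JSS, Section 2], for example, (ii) and (iii) are taken as the starting point for matter and free gravitons in a general subregion.

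The scalar proofs meet three obstacles.

1. The two-point function is positive only on solutions of the constraints, and it vanishes along gauge orbits. It is therefore not a Sobolev inner product on Cauchy data.
2. Cutoff functions do not preserve the constraints.
3. The background has to solve the Einstein equations, so it cannot be deformed to an ultrastatic one.

Our approach comes from the work of Murro and Schmid [MS] on Maxwell theory. They treat the de Rham complex as a Hilbert complex of Sobolev spaces, use its orthogonal decomposition to remove all gauge freedom, and apply pseudodifferential frequency projectors on the resulting slice. We do the same for the complex of linearized Einstein constraints, with supports in a bounded domain and at the Sobolev order of the one-particle space.

Fix a smooth spacelike Cauchy surface $\Sigma$. For an open set $O\subset\Sigma$, put $O'=\Sigma\setminus\overline O$. Let $\mathcal R(O)$ be the von Neumann algebra of gauge-invariant observables in the domain of dependence $D(O)$, and let $\mathfrak k(O)$ be the space of Killing initial data on $O$. A *regular domain* is a relatively compact open set whose closure is a smooth manifold with boundary having that set as its interior. It need not be connected.

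For the boundary $S$ of a regular domain, $\mathfrak c(S)$ denotes the space of infinitesimal deformations of $S$ and its normal frame in spacetime that preserve the Bartnik data of $S$ (Definition 3.3). A Killing field defines such a deformation through its 1-jet $j_S$ along $S$. Finally, a Killing field near spatial infinity defines a linearized *charge*, which we call *sharp* in a state if its variance is zero.

**Theorem 1.1.** *Let $(M,g)$ be a connected globally hyperbolic spacetime of dimension $n+1\ge4$ with $\mathrm{Ric}=\Lambda g$. Let $\omega$ be a quasifree Hadamard state of linearized gravity, and let $U\subset\Sigma$ be a regular domain with boundary $S\neq\emptyset$.*

*(i) Two quasifree Hadamard states are locally quasi-equivalent if and only if they have the same sharp charges. This holds whenever both are primary. If $\Sigma$ is compact, every quasifree Hadamard state is primary.*

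*(ii) There is an integer $m\geq0$ such that $\mathcal R(U)\cong R_\infty\,\bar\otimes\,L^\infty(\mathbb R^m)$. If $\omega$ is primary, then*
$$m=\dim\frac{\mathfrak c(S)}{j_S\mathfrak k(U)+j_S\mathfrak k(U')}.$$

*(iii) If $\mathfrak Z$ is the centre of $\mathcal R(\Sigma)$, then $\mathcal R(U')'\cap\mathcal R(\Sigma)=\mathcal R(U)\vee\mathfrak Z$. In particular, $\mathcal R(U)'=\mathcal R(U')$ when $\omega$ is pure.*

*(iv) Let $\omega$ be primary and let $V\supset\overline U$ be a regular domain. The map $AB\mapsto A\otimes B$ extends to an isomorphism $\mathcal R(U)\vee\mathcal R(V')\cong\mathcal R(U)\,\bar\otimes\,\mathcal R(V')$ if and only if*
$$\mathfrak k(V\setminus\overline U)=\mathfrak k(V)|_{V\setminus\overline U}+\mathfrak k(U')|_{V\setminus\overline U}.\tag{1.1}$$
*For pure $\omega$, the inclusion $\mathcal R(U)\subset\mathcal R(V)$ is split if and only if (1.1) holds.*

No symmetry, bounded geometry or asymptotic condition is assumed. The expected type and duality thus always hold, but factoriality can fail. The static patch of de Sitter space has $m=0$, while a slab in four-dimensional Nariai space has $m=6$. If $S$ is extremal, its linearized area is a self-adjoint operator affiliated with the centre (Section 3.4).

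### 1.1 Structure of the Paper and Main Results

Section 2 recalls the initial data formulation. It involves a symplectic form $\sigma$, a gauge operator $K$, the constraint operator $K^\dagger$, and the space $\mathcal Z(O)$ of smooth solutions of $K^\dagger f=0$ with compact support in $O$. Section 3 proves the following classical result, in the notation of Section 1.2.

**Theorem 1.2 (Hodge decomposition on bounded domains).** *Let $U$ be a regular domain with possibly empty boundary $S$. Both maps in the complex*
$$\dot H^{3/2}(\overline U)\xrightarrow{\ K\ }\dot{\mathcal H}^0(\overline U)\xrightarrow{\ K^\dagger\ }\dot H^{-3/2}(\overline U)$$
*have closed range. With $Z(\overline U)=\ker K^\dagger$ and $*$ denoting Hilbert space adjoints, there is an orthogonal decomposition*
$$\dot{\mathcal H}^0(\overline U)=\operatorname{ran}K\oplus\mathcal P(U)\oplus\operatorname{ran}(K^\dagger)^*,\qquad \mathcal P(U)=Z(\overline U)\cap\ker K^* .$$
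*Moreover:*

*(i) $\mathcal Z(U)$ is dense in $Z(\overline U)$.*

*(ii) An element $f\in\overline{\mathcal H}{}^0(U)$ satisfies $\sigma(f,\mathcal Z(U))=0$ if and only if $f\in K\overline H{}^{3/2}(U)$.*

*(iii) The space $\mathfrak c(S)$ is finite-dimensional, and the radical of $\sigma$ on $Z(\overline U)$ is*
$$K\dot H^{3/2}(\overline U)+\{1_UK\xi:\ \xi\in C^\infty(\Sigma),\ j_S\xi\in\mathfrak c(S)\}.$$

The space $\mathcal P(U)$ is the completely gauge-fixed phase space of $U$. Section 4 compares it with the one-particle structure of a state. Let $T$ be the one-particle map, and let $L(O)$ be the closure of $T\mathcal Z(O)$.

**Theorem 1.3 (Local one-particle spaces).** *Let $\omega$ be a quasifree Hadamard state and $U$ a regular domain. Then $T$ extends to a bounded map on $Z(\overline U)$, and $T\colon\mathcal P(U)\to L(U)$ is onto with finite-dimensional kernel. The kernel of $T$ on $Z(\overline U)$ is spanned by $K\dot H^{3/2}(\overline U)$ and the sharp charges supported in $\overline U$. The two-point functions of two such states differ by a trace class form on $Z(\overline U)$.*

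Section 5 determines the type of the local algebras and ends with the proof of Theorem 1.1.

### Bibliographical Remarks

The closest results are those of Verch [V94, V97] for scalar fields and of D'Antoni–Hollands [DH] for Dirac fields. Deducing quasi-equivalence from a comparison of norms and the Araki–Yamagami theorem is Verch's scheme. Detecting type III₁ by concentrating observables at the edge goes back to Fredenhagen [Fr].

For helicity two, duality and the split property are known for double cones in the Minkowski vacuum [His, LMPR]. Benedetti–Casini–Magán [BCM] found that duality fails in ring-shaped regions for the net generated by the linearized curvature. That net is smaller than ours, which contains all gauge-invariant smearings of the metric perturbation.

In the physics literature, a central area operator was proposed by Harlow [Har], and the role of Poincaré charges in splitting was discussed by Donnelly–Giddings [DG]. Graviton algebras on horizons, extended by edge modes, are studied in [CF, KKS].

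We do not construct Hadamard states. In four dimensions their existence was proved by Gérard [Gé] for compact $\Sigma$, and by Gérard–Molodyk–Wrochna [GMoW] on asymptotically flat backgrounds. Theorem 1.1 applies to those states.

On closed manifolds, the classical splitting of linearized data is due to Moncrief [Mo]. Solving the constraints with prescribed support goes back to Corvino–Schoen [CS] and Chruściel–Delay [CD]; see also [Hin, IMOT]. Lemmas 3.1 and 3.2 are versions of these known results, and the closed range argument follows Hintz [Hin]. We prove them in the form needed here.

### 1.2 General Notation and Conventions

- The signature is $(-,+,\dots,+)$. The surface $\Sigma$ has future unit normal $\mathsf n$, metric $h$ and second fundamental form $k=\frac12\mathcal L_{\mathsf n}h$. We write $\Delta=\operatorname{tr}\nabla^2$. Bundles are omitted from the notation, and tensor densities are identified with tensors using $h$.
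- For a regular domain $U$, $\dot H^s(\overline U)$ consists of the $H^s$ sections supported in $\overline U$, and $\overline H{}^s(U)$ consists of the restrictions to $U$ of $H^s$ sections. The spaces $\dot H^s(\overline U)$ and $\overline H{}^{-s}(U)$ are dual, and $C_c^\infty(U)$ is dense in the first [Hö, Appendix B.2]. We put $\dot C^\infty(\overline U)=\bigcap_s\dot H^s(\overline U)$.
- Pairs of Cauchy data are measured in $\mathcal H^s=H^{s+1/2}\oplus H^{s-1/2}$, with norm $\|\cdot\|_s$. These norms are used only over fixed compact sets.
- Fields are real. Bilinear forms are extended bilinearly to complexifications.
- The symbol $\ell_i$ stands for a differential operator of order at most $i$ with smooth coefficients. It may change at each occurrence.
- $\mathcal N^\pm$ is the set of null covectors whose value on future timelike vectors has sign $\pm$.

## 2 Linearized Gravity and the Constraint Complex

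For a symmetric 2-tensor $u$ on $M$, put $Iu=u-\frac12(\operatorname{tr}_gu)g$ and $\beta(u)=\operatorname{div}Iu$. The linearized Einstein operator is
$$Pu=\tfrac12I\big(\square u+\mathcal L_{\beta(u)}g\big),\tag{2.1}$$
where $\square$ is the Lichnerowicz wave operator minus $2\Lambda$. The operator $\square$ is normally hyperbolic, and $\beta$ intertwines it with a normally hyperbolic operator on 1-forms. We write $EF$ for the solution of $\square u=0$ with Cauchy data $F=(u,\nabla_{\mathsf n}u)|_\Sigma$.

The linear gauge-invariant observables are the functionals $u\mapsto\int_M a\cdot u$, with $a$ a divergence-free test tensor. They form the phase space $\mathcal V=\ker(\operatorname{div}|_{C_c^\infty})/PC_c^\infty$.

Let $ru=(q,p)$ be the variation of $h$ and of the momentum $\varpi=(k-(\operatorname{tr}k)h)^\sharp\,\mathrm{vol}_h$ induced by $u$. It is obtained from the Cauchy data of $u$ by a differential operator, also denoted by $r$. Set
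$$\sigma\big((q,p),(q',p')\big)=\int_\Sigma(p\cdot q'-q\cdot p').$$
If $\eta|_\Sigma=N\mathsf n+X$ and $\xi=(N,X)$, then $r\mathcal L_\eta g=K\xi$, where
$$K\xi=\big(\mathcal L_Xh+2Nk,\ \ \nabla^2N-(\Delta N)h+\mathcal L_X\varpi+\ell_0(N)\big).\tag{2.2}$$
We put $\mathfrak k(O)=\ker K|_{C^\infty(O)}$. These are the initial data of the Killing fields of $D(O)$ [Mo]. The relation $\langle K^\dagger f,\xi\rangle=\sigma(f,K\xi)$ defines
$$K^\dagger(q,p)=\big(\Delta\operatorname{tr}q-\operatorname{div}\operatorname{div}q+\ell_0(q,p),\ \ -2\operatorname{div}p+\ell_1(q)\big).\tag{2.3}$$
We abbreviate $\mathcal Z=\mathcal Z(\Sigma)$ and use three standard facts [Mo, FH, HS].

**(G1)** Up to nonzero constants, the components of $K^\dagger ru$ are those of $(Pu)(\mathsf n,\cdot)|_\Sigma$. In particular, $K^\dagger K=0$.

**(G2)** Given $f$ and $\beta_0$, there are unique Cauchy data $\iota(f,\beta_0)$ with $ru=f$, $\beta(u)|_\Sigma=\beta_0$ and $u(\mathsf n,\cdot)|_\Sigma=0$. The map $\iota$ is differential. Both $r$ and $\iota f:=\iota(f,0)$ are locally bounded on $\mathcal H^s$.

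If $\square u=0$, then (2.1) and (G1) express $K^\dagger ru$, up to constants, as $\nabla_{\mathsf n}\beta(u)|_\Sigma+\ell_1(\beta(u)|_\Sigma)$. Hence $\beta(u)|_\Sigma=0$ and $K^\dagger ru=0$ imply $\beta(u)=0$ and $Pu=0$. This remains true for distributional data.

**(G3)** Let $\chi$ be smooth, equal to $0$ in the past of one Cauchy surface and to $1$ in the future of another. For spatially compact solutions of $Pu=0$, the assignment $ru\mapsto[P,\chi]u$ induces an isomorphism $\mathcal Z/KC_c^\infty(\Sigma)\to\mathcal V$. It takes $\sigma$ to the Peierls bracket, which we normalize accordingly. Applying this to $D(O)$ shows that $\mathcal Z(O)$ corresponds to the observables supported in $D(O)$.

**Definition 2.1.** The space of *charges* is $\mathcal Q=\mathcal Z\cap KC^\infty(\Sigma)$.

The parameter of a charge is Killing outside a compact set, and $\sigma(\mathcal Q,\mathcal Z)=0$.

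## 3 The Hodge Decomposition on Bounded Domains

Throughout this section, $U$ is a regular domain with boundary $S$. Near $S$ we use a collar $(-\epsilon,\epsilon)_x\times S$ in which $h=dx^2+\gamma$ and $U=\{x>0\}$. We put $\nu=\partial_x$.

### 3.1 A Korn Inequality of Arbitrary Real Order

**Lemma 3.1.** *Let $s\in\mathbb R$. If $\xi\in\mathcal D'(U)$ and $K\xi\in\overline{\mathcal H}{}^s(U)$, then $\xi\in\overline H{}^{s+3/2}(U)$ and*
$$\operatorname{dist}_{\overline H{}^{s+3/2}(U)}\big(\xi,\mathfrak k(U)\big)\le C\|K\xi\|_{\overline{\mathcal H}{}^s(U)}.\tag{3.1}$$
*Elements of $\mathfrak k(U)$ are smooth up to $S$. On each component they are determined by their 1-jet at one point.*

*Proof.* Write $K\xi=(q,p)$. The map $B\mapsto B-(\operatorname{tr}B)h$ is invertible, so (2.2) expresses $\nabla^2N$ through $p$, $\xi$ and $\nabla\xi$. With $B=\mathcal L_Xh=q-2Nk$, we also have
$$2\nabla_i\nabla_jX_l=\nabla_iB_{jl}+\nabla_jB_{il}-\nabla_lB_{ij}+\ell_0(X).$$
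Thus $\Xi=(\xi,\nabla\xi)$ satisfies
$$\mathbb D\,\Xi=\ell_1(q)+\ell_0(p)\in\overline H{}^{s-1/2}(U)\tag{3.2}$$
for a smooth connection $\mathbb D$ defined on all of $\Sigma$. Elements of $\mathfrak k(U)$ give parallel sections, which proves the last two assertions.

Trivialize the bundle over the collar by $\mathbb D$-parallel transport in $x$. By (3.2), $\partial_x\Xi$ extends to a distribution across $S$. On $x>0$, a primitive of this extension differs from $\Xi$ by a distribution independent of $x$. Hence $\Xi$ extends across $S$, and $\Xi\in\overline H{}^t(U)$ for some $t$.

For every real $t$, the conditions $v,\nabla v\in\overline H{}^t(U)$ imply $v\in\overline H{}^{t+1}(U)$. To see this, localize to a half-space with tangential variables $y$. The operator $\langle D_y\rangle-\partial_x$ and its inverse preserve support in $x\le0$, so it is an isomorphism $\overline H{}^{t+1}\to\overline H{}^t$ for all $t$. It maps $v$ into $\overline H{}^t$, because $\langle D_y\rangle=\langle D_y\rangle^{-1}(1+\sum D_{y_i}^2)$.

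Iterating with (3.2) gives $\Xi\in\overline H{}^{s+1/2}(U)$, and then $\xi\in\overline H{}^{s+3/2}(U)$. By the open mapping theorem,
$$\|\xi\|_{\overline H{}^{s+3/2}}\le C\big(\|K\xi\|_{\overline{\mathcal H}{}^s}+\|\xi\|_{\overline H{}^{s+1/2}}\big).$$
Rellich's theorem now gives (3.1). ∎

Applied to small balls, the lemma also shows that $K\xi\in\mathcal H^s_{\rm loc}$ implies $\xi\in H^{s+3/2}_{\rm loc}$.

### 3.2 The Constraint Equations with Prescribed Support

**Lemma 3.2.** *(a) The range of $K^\dagger\colon\dot C^\infty(\overline U)\to\dot C^\infty(\overline U)$ is the annihilator of $\mathfrak k(U)$.*

*(b) Let $O\subset\Sigma$ be open. If $f\in\mathcal D'(O)$ and $\sigma(f,\mathcal Z(O))=0$, then $f\in K\mathcal D'(O)$.*

*Proof.* The transpose of the map in (a) is $K$ acting on $\bigcup_s\overline H{}^s(U)$. By Lemma 3.1, its range meets each $\overline{\mathcal H}{}^s(U)$ in a closed subspace. It therefore meets each closed ball of $\overline{\mathcal H}{}^s(U)$ in a weakly compact set. These balls are the polars of a basis of neighbourhoods of zero, so the range is weak-$*$ closed by the Krein–Šmulian theorem [Sch, IV.6.4].

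The closed range theorem for Fréchet spaces [Sch, IV.7.7] gives (a). It also shows that an extendible distribution annihilating $\ker K^\dagger\cap\dot C^\infty(\overline U)$ lies in the range of $K$.

For (b), we may assume that $O$ is connected. Exhaust it by connected regular domains $V_i$ with $\overline{V_i}\subset V_{i+1}$. By the preceding paragraph, $f=K\xi_i$ on $V_i$. The restriction maps $\mathfrak k(V_{i+1})\to\mathfrak k(V_i)$ are injective maps of finite-dimensional spaces, so they are bijective for large $i$. We can therefore correct the $\xi_i$ successively until they agree. ∎

### 3.3 Boundary Charges

Consider the following boundary conditions on $f=(q,p)$:
$$q|_S=0,\qquad \operatorname{tr}_\gamma\nabla_\nu q|_S=0,\qquad p(\nu,\cdot)|_S=0.\tag{3.3}$$
If $q|_S=0$, then (2.3) gives
$$K^\dagger(1_Uf)=1_UK^\dagger f+\big(\operatorname{tr}_\gamma\nabla_\nu q,\ -2p(\nu,\cdot)\big)\delta_S.\tag{3.4}$$
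This also holds if $f$ is smooth in $x$ with values in some $H^{-d}(S)$.

Write $j_S\xi=(\xi_0,\xi_1)=(\xi,\nabla_\nu\xi)|_S$, with $\xi_i=(N_i,X_i)$ and $X_0=X^\top+X^\perp\nu$. The computation in Lemma 3.4 shows that, for $f=K\xi$, the conditions (3.3) involve only $j_S\xi$.

**Definition 3.3.** $\mathfrak c(S)$ is the space of jets $j_S\xi$ of smooth $\xi$ such that $K\xi$ satisfies (3.3).

The normal components of $q|_S=0$ merely determine $X_1$. The other conditions say that the Bartnik data $(\gamma,\ H,\ \operatorname{tr}_\gamma k,\ k(\nu,\cdot)|_{TS})$ have zero first variation, where $H=\operatorname{div}\nu$. Here $\xi_0$ displaces $S$ in $M$, and $N_1$ boosts its normal frame.

**Lemma 3.4.** *If $\xi_0,\xi_1\in\mathcal D'(S)$ and $K(\xi_0+x\xi_1)$ satisfies (3.3), then $\xi_0$ and $\xi_1$ are smooth. The space $\mathfrak c(S)$ is finite-dimensional.*

*Proof.* The normal and tangential parts of $q|_S=0$ read
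$$X_1=-\operatorname{grad}_\gamma X^\perp+\ell_0(\xi_0),\qquad \mathcal L_{X^\top}\gamma=\ell_0(\xi_0).\tag{3.5}$$
Commuting covariant derivatives gives, on $S$,
$$\operatorname{tr}_\gamma\nabla_\nu q=2\operatorname{div}_\gamma X_1^\top+\ell_1(\xi_0)+\ell_0(\xi_1).$$
Modulo terms $\ell_1(\xi_0)+\ell_0(\xi_1)$, we also have $p(\nu,\nu)=-\Delta_\gamma N_0$ and $p(\nu,\cdot)|_{TS}=dN_1$. After eliminating $X_1$, the remaining conditions therefore take the form
$$\big(\Delta_\gamma X^\perp,\ \Delta_\gamma N_0,\ dN_1\big)=\ell_1(\xi_0)+\ell_0(N_1).\tag{3.6}$$
The operators $\Delta_\gamma$, $d$ on functions, and $X^\top\mapsto\mathcal L_{X^\top}\gamma$ have injective symbols on the closed manifold $S$. So a solution $(\xi_0,N_1)\in H^{t+1}\oplus H^t$ lies in $H^{t+2}\oplus H^{t+1}$, with a corresponding estimate. Smoothness follows by iteration, and finite dimension follows from Rellich's theorem. ∎

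A section in $H^{3/2}$ need not have a normal derivative on $S$, so we will construct its jet in a weaker sense. Trivialize the bundles over the collar by Levi-Civita parallel transport in $x$. Let $\mathcal X^t$ consist of the distributions that vanish for $x<0$ and belong to $H^t_{\rm loc}\big((-\epsilon,\epsilon);H^{-d}(S)\big)$ for some $d$. These spaces have three elementary properties.

**(X1)** $\mathcal X^t$ contains the $H^t$ sections supported in $x\ge0$. It is preserved by differential operators that contain no $\partial_x$, and $\partial_x\colon\mathcal X^t\to\mathcal X^{t-1}$ is bijective.

**(X2)** An element of $\mathcal X^{-1/2}$ supported in $S$ is zero. Indeed, its Fourier transform in $x$ is a polynomial, and $\int\langle\rho\rangle^{-1}d\rho=\infty$.

**(X3)** If $v$ is smooth in $x$ with values in $H^{-d}(S)$, then $1_Uv\in\mathcal X^0$. If moreover $1_Uv\in\mathcal X^{1/2}$, then $v|_S=0$. This follows by applying (X2) to $\partial_x(1_Uv)-1_U\partial_xv$.

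*Proof of Theorem 1.2.* Lemma 3.1, applied on a domain containing $\overline U$, gives $\|\xi\|_{H^{3/2}}\le C(\|K\xi\|_0+\|\xi\|_{H^{1/2}})$ on $\dot H^{3/2}(\overline U)$. So the first map has closed range. The second is the transpose of $K\colon\overline H{}^{3/2}(U)\to\overline{\mathcal H}{}^0(U)$, which has closed range by (3.1). The decomposition follows from $K^\dagger K=0$.

Statement (ii) follows from Lemmas 3.2(b) and 3.1. It shows that every continuous functional vanishing on $\mathcal Z(U)$ vanishes on $Z(\overline U)$, which gives (i).

We turn to (iii). If $j_S\xi\in\mathfrak c(S)$, then $1_UK\xi\in H^1\oplus L^2$. It belongs to $Z(\overline U)$ by (3.4), and to the radical by (i) and (ii). The space $K\dot H^{3/2}(\overline U)$ also lies in the radical.

Conversely, let $f$ be in the radical. By (ii), $f|_U=K\xi$ with $\xi\in\overline H{}^{3/2}(U)$. Let $\xi_0$ be the trace of $\xi$ on $S$, extended independently of $x$. Then $\zeta=1_U(\xi-\xi_0)$ belongs to $\mathcal X^1$, and on the collar
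$$f=1_UK\xi_0+K\zeta\qquad\text{for }x\ne0.\tag{3.7}$$

*Step 1: the shift.* Consider the tangential part of the first component of (3.7). All its terms lie in $\mathcal X^0$, so the identity holds across $S$. The contribution of $f$ lies in $\mathcal X^{1/2}$. That of $K\zeta$ contains no $\partial_x$, so it lies in $\mathcal X^1$. By (X3), the contribution of $K\xi_0$ vanishes on $S$. This is the second equation of (3.5). We define $X_1\in\mathcal D'(S)$ by the first.

*Step 2: the lapse.* The only term of $K\zeta$ with two $x$-derivatives is $(0,-\gamma\,\partial_x^2N_\zeta)$, where $N_\zeta$ is the lapse of $\zeta$. All other terms lie in $\mathcal X^0$. Taking the $\gamma$-trace of the second component of (3.7), we find $G\in\mathcal X^{-1/2}$ with $\partial_x^2N_\zeta=G$ on $x>0$. The difference $N_\zeta-\partial_x^{-2}G$ lies in $\mathcal X^1$ and is affine in $x$ for $x>0$. It therefore equals $1_UxN_1$ for some $N_1\in\mathcal D'(S)$.

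*Step 3: the boundary conditions.* Put $\xi^\sharp=\xi_0+x(N_1,X_1)$ and $\zeta^\sharp=1_U(\xi-\xi^\sharp)$. Then $\zeta^\sharp\in\mathcal X^1$, and its lapse is $\partial_x^{-2}G\in\mathcal X^{3/2}$. Hence $K\zeta^\sharp\in\mathcal X^{-1/2}$. By (X2), the identity
$$f=1_UK\xi^\sharp+K\zeta^\sharp\tag{3.8}$$
holds on the whole collar. Applying $K^\dagger$ gives $K^\dagger(1_UK\xi^\sharp)=0$. The first component of $K\xi^\sharp$ vanishes on $S$ by Step 1, so (3.4) shows that $K\xi^\sharp$ satisfies (3.3).

By Lemma 3.4, $\xi^\sharp$ is smooth and $j_S\xi^\sharp\in\mathfrak c(S)$. After cutting off $\xi^\sharp$ away from $S$, equation (3.8) holds on $\Sigma$. It gives $K\zeta^\sharp\in\mathcal H^0$, and hence $\zeta^\sharp\in\dot H^{3/2}(\overline U)$. ∎

**Lemma 3.5.** *Let $j_S\xi\in\mathfrak c(S)$. The class of $1_UK\xi$ modulo $K\dot H^{3/2}(\overline U)$ depends only on $j_S\xi$ modulo $j_S\mathfrak k(U)$. Moreover, $1_UK\xi\in KH^{3/2}_{\rm loc}(\Sigma)$ if and only if $j_S\xi\in j_S\mathfrak k(U)+j_S\mathfrak k(U')$.*

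*Proof.* A section that is smooth up to $S$ from both sides lies in $H^{3/2}_{\rm loc}$ exactly when its two 1-jets agree. In that case $K$ produces no term supported in $S$. This proves the first claim. For the second, any solution of $K\eta=1_UK\xi$ equals $\xi-\kappa$ on $U$ and $\kappa'$ on $U'$, with $\kappa\in\mathfrak k(U)$ and $\kappa'\in\mathfrak k(U')$. The two jets of such a section agree exactly when $j_S\xi=j_S\kappa+j_S\kappa'$. ∎

### 3.4 Examples and the Area of Extremal Surfaces

In Section 5.2 we show that the observables $1_UK\xi$ with $j_S\xi\in\mathfrak c(S)$ generate the centre of $\mathcal R(U)$. Here are three consequences.

**Totally geodesic edges.** Suppose that $k=0$ and that $S$ is totally geodesic. The variation of $k$ is $\nabla^2N-N(\mathrm{Ric}_h-\Lambda h)$, and $\mathrm{scal}_h=(n-1)\Lambda$. The conditions (3.3) become
$$\mathcal L_{X^\top}\gamma=0,\qquad dN_1=0,\qquad X^\perp,N_0\in\ker\big(\Delta_\gamma+\mathrm{Ric}_h(\nu,\nu)\big).$$
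For the equator of the round sphere in de Sitter space, this gives $\dim\mathfrak c(S)=\binom n2+1+2n=\dim\mathfrak{so}(1,n+1)$. So the algebra of the static patch is $R_\infty$.

For the Nariai space $dS_2\times S^2$, take $\Sigma=S^1\times S^2$ and let $U$ be an arc times $S^2$. Each boundary sphere contributes six dimensions to $\mathfrak c(S)$. Both $\mathfrak k(U)$ and $\mathfrak k(U')$ consist of the six global Killing fields, so $m=6$.

**Spheres in Minkowski space.** Let $\Sigma=\mathbb R^3$ be a flat slice and let $S$ be diffeomorphic to a sphere. The conditions on $N$ and $X$ decouple. Those on $N$ say that the differential of $\nabla N|_S\colon S\to\mathbb R^3$ is a tangential, symmetric, traceless tensor. It is closed, so it satisfies the Codazzi equation. Those on $X$ imply that the variation of the second fundamental form of $S$ is also a traceless Codazzi tensor.

By Hopf's argument both tensors vanish, since a sphere carries no nonzero holomorphic quadratic differential. Thus $\mathfrak c(S)$ consists of Poincaré jets, and $m=0$ whatever the shape of $S$.

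**Extremal edges.** Let $S_0$ be a component of $S$ with $H=\operatorname{tr}_\gamma k=0$. Take $\xi=(x,0)$ near $S_0$, cut off inside the collar of $S_0$. Then (3.3) holds, and
$$1_UK\xi=K(1_U\xi)+(0,\gamma\,\delta_{S_0}).$$
For every smooth solution $f=(q,p)$ of the constraints,
$$\sigma(1_UK\xi,f)=\int_{S_0}\operatorname{tr}_\gamma q=2\,\delta\mathrm{Area}(S_0).$$
Hence the linearized area defines a self-adjoint operator affiliated with the centre of $\mathcal R(U)$, without further smearing. If $\mathfrak k(U)=\mathfrak k(U')=0$, this operator is nonzero by Lemma 3.5 and (4.4) below, and $\mathcal R(U)$ is not a factor.

## 4 Hadamard States on the Gauge-Fixed Phase Space

### 4.1 Weyl Algebra and Quasifree States

The Weyl algebra is generated by unitaries $W(f)$, with $f\in\mathcal Z/KC_c^\infty(\Sigma)$, subject to $W(f)W(f')=e^{-i\sigma(f,f')/2}W(f+f')$. A quasifree state has the form $\omega(W(f))=e^{-\mu(f,f)/2}$, where $\mu$ is real and symmetric and the two-point function $w=\mu+\frac i2\sigma$ satisfies $w(\bar f,f)\ge0$.

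**Definition 4.1.** A quasifree state is *Hadamard* if, under (G3), $w$ is the restriction to divergence-free test tensors of a distribution $\lambda$ on $M\times M$ with $\mathrm{WF}'(\lambda)\subset\mathcal N^+\times\mathcal N^+$. Its space of *sharp charges* is $\mathcal Q_\omega=\{f\in\mathcal Q:\mu(f,f)=0\}$.

No field equation or positivity is imposed on $\lambda$ outside the divergence-free tensors. The definition covers the states of [Gé, GMoW], restricted to the real part of the complex field.

The one-particle structure of $\omega$ is a real-linear map $T\colon\mathcal Z\to\mathfrak h$ with total range and $\langle Tf,Tf'\rangle=w(f,f')$. The GNS space is the Fock space over $\mathfrak h$.

For a closed real subspace $L\subset\mathfrak h$, let $L'$ be its symplectic complement and $\mathfrak R(L)$ the algebra generated by its Weyl operators. Then $\mathcal R(O)=\mathfrak R(L(O))$. Fock space factorizes over $\overline{L+iL}$ and its orthogonal complement, so the Weyl operators of $L$ act as a multiple of their own GNS representation. We use two published theorems.

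**(A)** [Ar] The map $L\mapsto\mathfrak R(L)$ is injective. It takes symplectic complements to commutants, intersections to intersections, and closed sums to generated algebras.

**(AY)** [AY] Let $X$ be a real Hilbert space with a bounded, possibly degenerate, antisymmetric form. Consider two quasifree states whose covariances $\mu_1,\mu_2$ both define the topology of $X$. Let $B_1,B_2$ be the positive operators on $X_{\mathbb C}$ representing their two-point functions. If $B_1^{1/2}-B_2^{1/2}$ is Hilbert–Schmidt, the states are quasi-equivalent. By the Powers–Størmer inequality [PS], it suffices that $B_1-B_2$ be trace class.

### 4.2 Microlocal Splitting and Cauchy Surface Covariance

The microlocal factorization of $\square$ provides matrices $\pi^\pm$ of properly supported classical pseudodifferential operators on $\Sigma$ with
$$\pi^++\pi^-=1,\qquad \mathrm{WF}(E\pi^\pm F)\subset\mathcal N^\pm\quad(F\in\mathcal E'(\Sigma)).$$
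They are locally bounded on each $\mathcal H^s$, and their principal symbols at a covector $\theta$ are
$$\frac12\begin{pmatrix}1&\mp i|\theta|^{-1}\\ \pm i|\theta|&1\end{pmatrix}.\tag{4.1}$$
See [GMuW, Section 5]. These properties are unchanged by smoothing corrections that preserve $\pi^++\pi^-=1$. The construction can therefore be carried out in charts and patched, and the kernels can be supported as near the diagonal as we wish. In particular, bounded geometry is not needed. We put
$$c^\pm=r\,\pi^\pm\iota,\qquad c^++c^-=1.$$

**Proposition 4.2.** *Let $\omega$ be Hadamard and let $V,V_1$ be regular domains with $\overline V\subset V_1$. Choose $\pi^\pm$ so that they map data supported in $\overline V$ to data supported in $V_1$. For every $s\ge0$ there is $C$ such that, for all $f\in\mathcal Z(V)$:*

*(a) $|w(f',f)-i\sigma(f',c^+f)|\le C\|f'\|_{-s}\|f\|_{-s}$ for $f'\in\mathcal Z(V)$;*

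*(b) $|w(f',f)|\le C\|Tf'\|\,\|f\|_{-s}$ for $f'\in\mathcal Z(V_1')$.*

*Proof.* *Step 1: splitting.* Let $Y$ be the Hilbert space $\ker K^\dagger\cap\dot{\mathcal H}^{-s}(\overline V)$. For $f\in Y$, put
$$u^\pm=E\pi^\pm\iota f,\qquad a_0^\pm=[P,\chi]u^\pm .$$
By (G2), $\beta(u^+)=-\beta(u^-)$. Its wavefront set lies in $\mathcal N^+\cap\mathcal N^-=\emptyset$, so it is smooth. By (G2) again, $K^\dagger c^+f$ is smooth.

The tensors $a_0^\pm$ are supported in a fixed compact set and have wavefront set in $\mathcal N^\pm$. By [Hö, Theorem 8.2.13], $\lambda(\cdot,a_0^-)$ and $\lambda(a_0^+,\cdot)$ are well defined and smooth.

The closed graph theorem shows that these four smooth sections depend continuously on $f\in Y$ in the $C^\infty$ topology. Continuity of the Cauchy problem also gives an integer $d\geq0$ with $\|a_0^\pm\|_{H^{-d}}\le C\|f\|_{-s}$.

*Step 2: restoring the constraints.* The section $K^\dagger c^+f$ is supported in $V_1$ and annihilates $\mathfrak k(V_1)$. Lemma 3.2(a) gives $b\in\dot C^\infty(\overline{V_1})$ with $K^\dagger b=K^\dagger c^+f$. Set
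$$\tilde u^\pm=u^\pm\mp E\iota\big(b,\beta(u^+)|_\Sigma\big),\qquad a^\pm=[P,\chi]\tilde u^\pm.$$
By (G2), $P\tilde u^\pm=0$. Hence the $a^\pm$ are divergence-free.

By the open mapping theorem, $b$ can be chosen so that any one prescribed continuous seminorm of $b$ is at most $C\|f\|_{-s}$. We do not need this choice to be linear in $f$. In either argument, $\lambda$ maps $C_c^\infty$ continuously into $C^\infty$. We can therefore arrange that
$$\|b\|_s+\|a^\pm\|_{H^{-d}}+\|\lambda(\cdot,a^-)\|_{H^d}+\|\lambda(a^+,\cdot)\|_{H^d}\le C\|f\|_{-s},\tag{4.2}$$
with the $H^d$ norms taken on a fixed relatively compact neighbourhood of the supports of the test tensors above.

*Step 3: the estimates.* Now let $f\in\mathcal Z(V)$, and let the test tensor $a'=[P,\chi]E\iota f'$ represent $f'\in\mathcal Z$. The sum $a^++a^-$ represents $f$, and $a^+$ represents $c^+f-b$. The commutation relations give
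$$w(f',f)=i\sigma(f',c^+f-b)+\lambda(a^+,a')+\lambda(a',a^-).\tag{4.3}$$
If $f'\in\mathcal Z(V)$, then $\|a'\|_{H^{-d}}\le C\|f'\|_{-s}$, and (a) follows from (4.2).

If $f'\in\mathcal Z(V_1')$, the first term in (4.3) vanishes because the supports are disjoint. Positivity on divergence-free tensors gives
$$|\lambda(a',a^-)|^2\le\|Tf'\|^2\,\lambda(\overline{a^-},a^-),\qquad |\lambda(a^+,a')|^2\le\|Tf'\|^2\,\lambda(a^+,\overline{a^+}).$$
By (4.2), the last factor in each inequality is at most $C\|f\|_{-s}^2$. This proves (b). ∎

### 4.3 The Local One-Particle Spaces

*Proof of Theorem 1.3.* *Boundedness.* Proposition 4.2(a) gives $\|Tf\|\le C\|f\|_0$ on $\mathcal Z(V)$ for each regular $V$. By Theorem 1.2(i), $T$ extends consistently to all the spaces $Z(\overline V)$, and so do the estimates of Proposition 4.2. The extension vanishes on $K\dot H^{3/2}(\overline V)$ by density of $C_c^\infty(V)$. It also follows that $\mathfrak h$ is separable.

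*Closed range.* Choose a regular $V\supset\overline U$ and let $f\in Z(\overline U)$. For $z\in Z(\overline V)$,
$$|\sigma(f,z)|\le2\|Tf\|\,\|Tz\|\le C\|Tf\|\,\|z\|_0 .$$
By the Hahn–Banach theorem and Theorem 1.2(ii), we can write $f=e+K\xi$ on $V$, with $\xi\in\overline H{}^{3/2}(V)$ and $\|e\|_{\overline{\mathcal H}{}^0(V)}\le C\|Tf\|$.

On $V\setminus\overline U$ we have $K\xi=-e$. By (3.1), $\xi=\kappa+\zeta$ there, with $\kappa\in\mathfrak k(V\setminus\overline U)$ and $\|\zeta\|_{\overline H{}^{3/2}}\le C\|Tf\|$. Extend $\zeta$ to $V$ with comparable norm. Fix a linear extension map $\kappa\mapsto\tilde\kappa\in C_c^\infty(\Sigma)$. On $V$,
$$f=K(\xi-\zeta-\tilde\kappa)+K\tilde\kappa+(e+K\zeta).$$
The section $\xi-\zeta-\tilde\kappa$ and all three summands vanish on $V\setminus\overline U$. The first summand thus lies in $K\dot H^{3/2}(\overline U)$. The second lies in a fixed finite-dimensional space $F$, and the third has norm at most $C\|Tf\|$.

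It follows that $\|f\|_0\le C\|Tf\|$ for $f\in\mathcal P(U)$ orthogonal to $F$. So $T|_{\mathcal P(U)}$ has finite-dimensional kernel and closed range. By Theorem 1.2, this range is $L(U)$.

*The kernel.* If $Tf=0$, then $\sigma(f,\mathcal Z)=0$. Lemmas 3.2(b) and 3.1 therefore give
$$\ker T|_{Z(\overline U)}\subset Z(\overline U)\cap KH^{3/2}_{\rm loc}(\Sigma).\tag{4.4}$$
Let $f=K\eta$ belong to the right-hand side. Then $\eta|_{U'}\in\mathfrak k(U')$ is smooth up to $S$, so it has a smooth extension $\tilde\eta$ to $\Sigma$. We have $\eta-\tilde\eta\in\dot H^{3/2}(\overline U)$, and $K\tilde\eta$ is a charge supported in $\overline U$. Thus $Tf=0$ if and only if this charge is sharp. In particular, (4.4) is an equality when $\mathcal Q_\omega=\mathcal Q$.

*Two states.* Proposition 4.2(a) gives $|(w_1-w_2)(f',f)|\le C\|f'\|_{-s}\|f\|_{-s}$ on $Z(\overline U)$. The embedding $\dot{\mathcal H}^0(\overline U)\to\dot{\mathcal H}^{-s}(\overline U)$ is trace class for $s>n$, and hence so is $w_1-w_2$. ∎

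## 5 The Structure of the Local von Neumann Algebras

### 5.1 Waves at the Edge and the Type of the Algebra

Let $S\ne\emptyset$. Regard $L(U)$ as a real Hilbert space with inner product $\mu$, and define a skew-adjoint contraction $\Theta$ on it by $\sigma=2\mu(\cdot,\Theta\,\cdot)$. We compute the spectrum of $i\Theta$ on the abstract complexification of $L(U)$, using waves that travel normally to $S$. Let $\Pi^\pm$ be the projections onto positive and negative frequencies in $L^2(\mathbb R)$.

**Lemma 5.1.** *Let $\tau\in\mathbb R\setminus\{0\}$. There are complex Schwartz functions $\phi_l$, supported in $x\ge0$ and bounded in $H^{1/2}(\mathbb R)$, such that as $l\to\infty$:*

*(a) $\|\phi_l\|_{L^2}\to0$ and $\int|x\phi_l\phi_l'|\,dx\to0$;*

*(b) $1_{x>0}(\Pi^++e^{2\pi\tau}\Pi^-)\phi_l\to0$ in $H^{1/2}(\mathbb R)$;*

*(c) $\operatorname{Im}\int\overline{\phi_l}\,\phi_l'\,dx$ has a nonzero limit.*

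*Proof.* Consider the entire functions
$$F_l(s)=l^{-1/2}\exp\big(i\tau s-(s+l^2)^2/l^2\big).$$
The substitution $t=(s+l^2)/l$ shows that $F_l$ is bounded in $H^1(\mathbb R)$, and that
$$\|F_l(\cdot\pm i\pi)-e^{\mp\pi\tau}F_l\|_{H^1}=O(1/l),\qquad\int\big(|F_l|^2+|F_l'|^2\big)(s\pm i\pi)\,e^s\,ds\to0.\tag{5.1}$$
For the second limit, note that $\int e^{-2t^2+lt-l^2}dt=Ce^{-7l^2/8}$.

Define
$$v_l^+(z)=F_l(\log z-i\pi)\quad(0\le\arg z\le\pi),\qquad v_l^-(z)=-F_l(\log z+i\pi)\quad(-\pi\le\arg z\le0).$$
These functions are holomorphic in the upper and lower half-planes respectively. With all their derivatives, they decay faster than any power at $0$ and at $\infty$. Their boundary values are therefore Schwartz functions with $\Pi^\pm v_l^\pm=v_l^\pm$.

Put $\phi_l=v_l^++v_l^-$. It vanishes for $x<0$. For $x=e^s$, (5.1) gives
$$\phi_l(e^s)=2\sinh(\pi\tau)F_l(s)+O(1/l),\qquad (v_l^++e^{2\pi\tau}v_l^-)(e^s)=O(1/l),$$
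with errors in $H^1(\mathbb R_s)$. This proves (c), with limit $4\tau\sqrt{\pi/2}\,\sinh^2(\pi\tau)$. The second part of (5.1) proves (a), and also convergence in $L^2$ in (b).

Finally, for $G\in H^1(\mathbb R)$, the homogeneous $H^{1/2}$ seminorm of $1_{x>0}G(\log x)$ is at most $C\|G\|_{H^1}$. Indeed, this function is the boundary value of $G(\log|z|)(1-\arg z/\pi)$, whose Dirichlet integral over the upper half-plane is at most $C\|G\|^2_{H^1}$. This completes (b) and gives the bound on $\phi_l$. ∎

**Proposition 5.2.** *The spectrum of $i\Theta$ is $[-1,1]$.*

*Proof.* Choose a smooth real symmetric tensor $e$, compactly supported in the collar, with $e(\nu,\cdot)=0$, $\operatorname{tr}e=0$ and $e|_S\not\equiv0$. This is possible because $n\ge3$. Define
$$J\phi=\big(\phi(x)e,\ \tfrac12\phi'(x)e\big),\qquad J_0\phi=\big(\phi(x)e,\ \phi'(x)e\big).$$
We regard $J\phi$ as a pair $(q,p)$ and $J_0\phi$ as Cauchy data for $\square$. Both maps are bounded from $H^{s+1/2}(\mathbb R)$ to $\mathcal H^s$.

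*Step 1: the constraints.* We have $\operatorname{div}(\phi e)=\phi\operatorname{div}e$ and $\operatorname{tr}e=0$. By (2.3), $K^\dagger J\phi$ therefore involves only $\phi$ and $\phi'$, so
$$\|K^\dagger J\phi\|_{H^{-3/2}}\le C\|\phi\|_{L^2}.\tag{5.2}$$

*Step 2: the frequency splitting.* Write $\simeq$ for equality modulo operators bounded from $L^2(\mathbb R)$ to $\mathcal H^0$. If $u(\mathsf n,\cdot)=0$ on $\Sigma$, the variation of $k$ is $\frac12\nabla_{\mathsf n}u+\ell_0(u)$. The two properties of $e$ used in Step 1 also show that $\beta$ of the data $J_0\phi$ is $\ell_0(\phi)$. Hence $\iota J\phi-J_0\phi$ and $rJ_0\phi-J\phi$ have the form $(0,\ell_0(\phi))$. This gives $\iota J\simeq J_0$ and $rJ_0\simeq J$.

Let $A$ be a classical operator of order $d$ with kernel supported near the diagonal. Then $e^{-ix\rho}A(e^{ix\rho}e)$ is a symbol of order $d$ in $\rho$, smooth in the variables of $\Sigma$. Its leading term is the principal symbol of $A$ at $\rho\,dx$, applied to $e$.

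At $\theta=\rho\,dx$, the matrix (4.1) fixes the vector $(1,i\rho)$ if $\pm\rho>0$ and annihilates it otherwise. The remainders are smooth families of one-dimensional pseudodifferential operators of one order lower. Thus $\pi^\pm J_0\simeq J_0\Pi^\pm$, and consequently
$$c^\pm J\simeq J\Pi^\pm.\tag{5.3}$$

*Step 3: approximate eigenvectors.* Let $f_l$ be the orthogonal projection of $J\phi_l\in\dot{\mathcal H}^0(\overline U)_{\mathbb C}$ onto $Z(\overline U)_{\mathbb C}$. Since $K^\dagger$ has closed range, (5.2) and Lemma 5.1(a) give
$$\|f_l-J\phi_l\|_0\to0,\qquad\|f_l\|_{-1}\to0.$$
Apply Proposition 4.2(a) and the relation $w(f,f')=w(f',f)-i\sigma(f',f)$. Uniformly for $f'$ in the unit ball of $Z(\overline U)$,
$$w(f',f_l)-e^{2\pi\tau}w(f_l,f')=i\sigma\big(f',(c^++e^{2\pi\tau}c^-)f_l\big)+o(1).$$
The pairing on the right depends only on the restriction of its second argument to $U$. That restriction tends to zero in $\overline{\mathcal H}{}^0(U)$, by (5.3) and Lemma 5.1(b).

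Let $v_l$ be the image of $f_l$ in the complexification of $L(U)$. The map $T\colon Z(\overline U)\to L(U)$ is open by Theorem 1.3, so
$$\big((1+i\Theta)-e^{2\pi\tau}(1-i\Theta)\big)v_l\to0.$$

It remains to bound $v_l$ from below. With $m_e(x)=\int_{\{x\}\times S}|e|^2$, we have
$$\sigma(\overline{J\phi_l},J\phi_l)=-i\operatorname{Im}\int m_e\,\overline{\phi_l}\,\phi_l'\,dx .$$
Since $m_e(0)>0$, this has a nonzero limit by Lemma 5.1(a) and (c). The same is then true of $\sigma(\overline{f_l},f_l)$, whose modulus is at most $2\|v_l\|^2$. Hence $\tanh(\pi\tau)$ lies in the spectrum of $i\Theta$ for every $\tau\ne0$. ∎

**Corollary 5.3.** *If $m=\dim\ker\Theta$ is finite, then $\mathcal R(U)\cong R_\infty\,\bar\otimes\,L^\infty(\mathbb R^m)$.*

*Proof.* Write $L(U)=L_0\oplus L_1\oplus L_2$, where $L_0=\ker\Theta$, $L_1$ is the spectral subspace of $|\Theta|$ for $[\frac14,\frac34]$, and $L_2$ is the orthogonal complement of these two. The decomposition is orthogonal for both $\mu$ and $\sigma$. Hence $\mathcal R(U)$ is the tensor product of the three algebras $\mathfrak R(L_i)$. The first is $L^\infty(\mathbb R^m)$, and the other two are factors by (A).

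On $L_1$, use the inner product $\mu(\cdot,|\Theta|\cdot)$ and the complex structure $\mathsf j=\Theta|\Theta|^{-1}$. The two-point function is represented by $A+i\mathsf j$, where $A=|\Theta|^{-1}\ge\frac43$. By Proposition 5.2, the numbers $2$ and $3$ lie in the essential spectrum of $A$.

The Weyl–von Neumann theorem gives a diagonal $\mathsf j$-linear operator $A'\ge\frac76$ with $A-A'$ Hilbert–Schmidt. After a square-summable change of eigenvalues, we may assume that $2$ and $3$ have infinite multiplicity. Both $A+i\mathsf j$ and $A'+i\mathsf j$ are bounded below by $\frac16$, so their square roots also differ by a Hilbert–Schmidt operator. By (AY), we may replace $A$ by $A'$.

The new state is a product of oscillator Gibbs states, one for each eigenvalue $\alpha$ of $A'$, with Boltzmann ratio $(\alpha-1)/(\alpha+1)$. So $\mathfrak R(L_1)\bar\otimes\mathfrak R(L_2)$ tensorially absorbs the Powers factors $R_{1/3}$ and $R_{1/2}$. The nonzero part of its asymptotic ratio set is a closed subgroup of $\mathbb R_{>0}$ [AW] containing $\frac12$ and $\frac13$, hence all of $\mathbb R_{>0}$. The factor is therefore of type III₁ [Co].

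It is injective because Weyl algebras are nuclear, and it has separable predual. By Haagerup's uniqueness theorem [Haa], it is $R_\infty$. ∎

### 5.2 Proof of the Main Theorem

*Proof of Theorem 1.1.* For every regular domain $U$, Theorems 1.2(iii) and 1.3 give
$$L(U)\cap L(U)'=\{T(1_UK\xi):\ j_S\xi\in\mathfrak c(S)\}.\tag{5.4}$$
By Lemmas 3.4 and 3.5, this space is finite-dimensional.

If $\omega$ is primary, then $T\mathcal Q\subset L(\Sigma)\cap L(\Sigma)'=0$, so all charges are sharp. In that case (4.4) is an equality, and Lemma 3.5 gives
$$T(1_UK\xi)=0\iff j_S\xi\in j_S\mathfrak k(U)+j_S\mathfrak k(U').\tag{5.5}$$

**(i)** A charge $f$ is sharp exactly when $W(tf)$ is represented by $1$ for all $t\in\mathbb R$. Quasi-equivalent representations have the same kernel, so the condition is necessary.

Conversely, suppose that $\mathcal Q_{\omega_1}=\mathcal Q_{\omega_2}$. Every relatively compact subset of $M$ lies in $D(U)$ for some regular domain $U$. By Theorem 1.3, the two one-particle maps have the same kernel in $Z(\overline U)$. On its orthogonal complement, both covariances define the Sobolev topology and the two-point functions differ by a trace class form. Quasi-equivalence follows from (AY).

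If $\Sigma$ is compact, we may take $U=\Sigma$ in (5.4). Then $L(\Sigma)\cap L(\Sigma)'=0$, so $\omega$ is primary.

**(ii)** The kernel of $\Theta$ is the space (5.4). The claim follows from Corollary 5.3 and (5.5).

**(iii)** By (A), it suffices to prove
$$L(U')'\cap L(\Sigma)=L(U)+\big(L(\Sigma)\cap L(\Sigma)'\big).$$
The inclusion $\supset$ is clear. Let $v$ belong to the left-hand side, and let $V\supset\overline U$ be regular.

The functional $z\mapsto2\operatorname{Im}\langle v,Tz\rangle$ is bounded on $Z(\overline V)$, so it equals $\sigma(f,\cdot)$ for some $f\in\overline{\mathcal H}{}^0(V)$. It vanishes on $KC_c^\infty(V)$, so $K^\dagger f=0$. It also vanishes on $\mathcal Z(V\setminus\overline U)$. By Theorem 1.2(ii), $f=K\xi$ on $V\setminus\overline U$ for some $\xi\in\overline H{}^{3/2}(V\setminus\overline U)$.

Extend $\xi$ to $\overline H{}^{3/2}(V)$ and subtract $K\xi$ from $f$. The functional does not change, and now $f\in Z(\overline U)$. Hence the set
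$$A_V=\{y\in L(U):\ v-y\in L(V)'\}$$
is nonempty. It is an affine space over $L(U)\cap L(V)'$, which is finite-dimensional by (5.4).

As $V$ runs through an exhaustion of $\Sigma$, the sets $A_V$ decrease, so they eventually stabilize. Any $y$ in their intersection satisfies $v-y\in L(\Sigma)\cap L(\Sigma)'$, as required. If $\omega$ is pure, $\mathcal R(\Sigma)$ consists of all bounded operators, and Haag duality follows.

**(iv)** We first show that (1.1) is equivalent to $L(U)\cap L(V')=0$. For $\kappa\in\mathfrak k(V\setminus\overline U)$, choose an extension $\tilde\kappa\in C_c^\infty(\Sigma)$. Then $K\tilde\kappa=1_UK\tilde\kappa+1_{V'}K\tilde\kappa$, and both summands are smooth solutions of the constraints. By Theorem 1.2(i),
$$T(1_UK\tilde\kappa)=-T(1_{V'}K\tilde\kappa)\in L(U)\cap L(V').$$

Every element of this intersection arises in this way. Indeed, write it as $Tf$ with $f\in Z(\overline U)$. Since $L(V')\subset L(V)'$, Theorem 1.2(ii) gives $f=K\eta$ on $V$ with $\eta\in\overline H{}^{3/2}(V)$. The restriction $\kappa=\eta|_{V\setminus\overline U}$ is Killing, and $(\eta-\tilde\kappa)|_V$ defines an element of $\dot H^{3/2}(\overline U)$. So $Tf=T(1_UK\tilde\kappa)$.

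By (5.5), this vector vanishes exactly when $j_S\kappa=j_S\kappa_1+j_S\kappa_2$ for some $\kappa_1\in\mathfrak k(U)$ and $\kappa_2\in\mathfrak k(U')$. That equation says that $\kappa_1$ and $\kappa-\kappa_2$ join to an element of $\mathfrak k(V)$. The equivalence follows.

Suppose that (1.1) fails. Then $\mathcal R(U)\cap\mathcal R(V')\ne\mathbb C1$ by (A). This rules out the tensor product isomorphism. It also rules out any factor $\mathcal F$ between $\mathcal R(U)$ and $\mathcal R(V)$, since the intersection would lie in $\mathcal F\cap\mathcal F'$.

Suppose now that (1.1) holds. On the external direct sum $L(U)\oplus L(V')$, consider the quasifree states with two-point functions
$$\langle y_1+y_2,\,y_1'+y_2'\rangle\qquad\text{and}\qquad\langle y_1,y_1'\rangle+\langle y_2,y_2'\rangle .$$
Their difference is trace class, by Theorem 1.3 and Proposition 4.2(b) applied to $\overline U\subset V$ with $s>n$. The real part of the first is thus a compact perturbation of that of the second. It is nondegenerate because $L(U)\cap L(V')=0$, so the two real parts define the same topology. The required isomorphism follows from (AY).

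Finally, let $\omega$ be pure, with GNS space $\mathscr H$. By (ii), $\mathcal R(U)\bar\otimes\mathcal R(V')$ is of type III. Isomorphisms between type III algebras on separable Hilbert spaces are spatial, so ours is implemented by a unitary $\Upsilon\colon\mathscr H\to\mathscr H\otimes\mathscr H$. Using (iii) for $V$, which is trivial if $V=\Sigma$, we obtain
$$\mathcal R(U)\subset\Upsilon^*\big(B(\mathscr H)\otimes1\big)\Upsilon\subset\mathcal R(V')'=\mathcal R(V).$$
The inclusion is therefore split. ∎
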